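# Thompson sampling in arbitrary zero-sum games: a tight $T^{3/4}$ bound and a trichotomy of rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Ariu and Wang proved that Nash Thompson sampling has expected cumulative duality gap $O(\sqrt T)$ in every zero-sum matrix game with a unique equilibrium, and left multiple equilibria open. We determine the exponent of $T$ for every game. The unmodified algorithm has gap $O(T^{3/4})$, uniformly over bounded games of a given size and with no logarithmic factor. A fixed $3\times2$ game attains this rate. Every nonconstant game has one of three rates: $\Theta(\log T)$, $\tilde\Theta(\sqrt T)$ or $\tilde\Theta(T^{3/4})$. An explicit condition on the equilibrium set decides which.

## 1. Introduction

### Setting

The payoff matrix $A\in\mathbb R^{m\times n}$ is unknown, and the row player maximizes. In round $t$ the learner chooses mixed strategies $x_t,y_t$. An entry $a_t=(i,j)$ is drawn with probability $x_{t,i}y_{t,j}$. The learner observes $a_t$, and observes $A_{a_t}$ with independent $\mathcal N(0,\sigma^2)$ noise. Its loss is
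$$R_T=\sum_{t=1}^T\mathrm{Gap}(x_t,y_t),\qquad \mathrm{Gap}(x,y)=\max_i(Ay)_i-\min_j(x^\top A)_j .$$

**Nash-TS** [1] first observes each entry once. In each later round it draws a matrix $B_t$ with independent entries $\mathcal N(\hat A_b,\sigma^2/N_b)$ and plays an equilibrium of $B_t$. Here $\hat A_b$ and $N_b$ are the empirical mean and the observation count of entry $b$. All our results concern this algorithm.

### Previous results

The best known result for Nash-TS is Theorem 5.1 of Abe, Ariu and Wang [1]. If $A$ has a unique equilibrium, then $\mathbb ER_T=O(\sqrt T)$. If that equilibrium is pure, then $\mathbb ER_T=O(\log T)$. The constants depend on the game. The same paper finds the coefficient of $\sqrt T$ and poses multiple equilibria as an open problem. To our knowledge, not even $\mathbb ER_T=o(T)$ was known for general games.

Xiang et al. [2] allow multiple equilibria and obtain $\tilde O(T^{3/4})$ in probability, for a variant of Thompson sampling with regularization and forced exploration. Algorithms of a different kind achieve $\tilde O(d^2\sqrt T)$ [3] and $\tilde O(\sqrt{dT})$ [4] in $d\times d$ games with bounded observations.

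### New results

Let $D=\max_bA_b-\min_bA_b$.

**Theorem 1 (worst case).**

(a) There is a constant $C_{m,n}$ such that, for every $A$, $\sigma$ and $T$,
$$\mathbb ER_T\le mnD+C_{m,n}\sqrt{\sigma D}\;T^{3/4}.$$

(b) For $\sigma=1$ and
$$A=\begin{pmatrix}0&0\\1&-3\\-3&1\end{pmatrix},$$
there is $c>0$ such that $\mathbb ER_T\ge cT^{3/4}$ for all large $T$.

An action is *essential* if some optimal strategy uses it. Let $I$ and $J$ be the sets of essential rows and columns, and call the submatrix on $I\times J$ the *core*. We say that $A$ is

- *regular* if every equilibrium of the core, padded with zeros, is an equilibrium of $A$;
- *separated* if no inessential action is a best response to an optimal strategy of the opponent;
- *strict* if it is separated and its core is constant.

Separated games are regular (Section 2.1).

**Theorem 2 (all games).** Fix $\sigma$ and a nonconstant $A$. There are $c,C>0$ such that the following holds for large $T$.

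(a) If $A$ is strict, then $c\log T\le\mathbb ER_T\le C\log T$.

(b) If $A$ is regular but not strict, then $\sqrt T(\log T)^{-C}\le\mathbb ER_T\le\sqrt T(\log T)^{C}$.

(c) If $A$ is not regular, then $T^{3/4}(\log T)^{-C}\le\mathbb ER_T\le CT^{3/4}$.

**Theorem 3.** Suppose that $A$ is separated and that all optimal strategies of one of the players have the same support. Then $\mathbb ER_T=O(\sqrt T)$.

A game with a unique equilibrium satisfies the hypothesis of Theorem 3, and it is strict if the equilibrium is pure. So Theorems 3 and 2(a) extend both rates of [1, Theorem 5.1] to strictly larger classes. Theorem 3 also covers the game with multiple equilibria that [1] studies numerically.

Theorem 1(a) reaches the exponent of [2] in expectation, without logarithms, regularization or forced exploration. Theorem 1(b) shows that no analysis of Nash-TS can match the rates of [3, 4] on all games.

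We do not determine the logarithmic factors in Theorem 2(b) and (c). The constant $C_{m,n}$ that our proof gives is not polynomial in $m,n$.

### Method

The probability of observing an entry is the expected derivative of the value of $B_t$ in that entry. An $L^1$ Poincaré inequality therefore limits, over the whole run, how much the value can react to poorly sampled entries. The difficulty is that a large gap need not make the value react at all. We show that it does react once the columns are shifted by about $T^{-1/2}$, and such a shift is within the posterior noise.

Conditioning on all observation noise, and the variables $\zeta_b$ of Section 6, follow [1]. Paying the reciprocal probability of a favourable draw goes back to Agrawal and Goyal [5]. For single-player Thompson sampling, the gradient of the optimal value is used in [6], and a Gaussian Poincaré inequality in [7].

## 2. Preliminaries

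Write $v(M)$ for the value of $M$, $\|M\|$ for its largest absolute entry, and $k=mn$. For an entry $a=(i,j)$, let $e_a=e_ie_j^\top$. Matrix inequalities and the addition of scalars to matrices are entrywise. The standard normal density, distribution function and tail are $\phi,\Phi,\bar\Phi$.

By scaling and translation we assume $\sigma=1$ and $v(A)=0$. Then $\|A\|\le D$ and $\max_i(Ay)_i\le\mathrm{Gap}(x,y)\le D$. Sums over $t$ run over $k<t\le T$; the first $k$ rounds cost at most $kD$. "By symmetry" refers to $A\mapsto-A^\top$.

Constants $c,C>0$ may change from line to line. In Sections 2.2, 2.3 and 3 they do not depend on $A$. From Section 4 on they may depend on $A$, and $T$ is large.

### 2.1 Matrix games

The value is nondecreasing and 1-Lipschitz in $\|\cdot\|$. Let $X^*(M),Y^*(M)$ be the sets of optimal strategies. Mills' formula [8] states that
$$\lim_{\epsilon\downarrow0}\frac{v(M+\epsilon H)-v(M)}{\epsilon}=\max_{x\in X^*(M)}\min_{y\in Y^*(M)}x^\top Hy. \tag{1}$$
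By Rademacher's theorem, $v$ is differentiable almost everywhere. Apply (1) at such a point with $H=\pm e_i\mathbf 1^\top$ and $H=\pm\mathbf 1e_j^\top$. It follows that almost every $M$ has a unique equilibrium $(x(M),y(M))$, and that $\partial_{ij}v(M)=x_i(M)y_j(M)$.

By strict complementarity [9], $A$ has optimal strategies $x^\circ,y^\circ$ with supports $I,J$ such that, for some $\Delta\in(0,D]$,
$$\begin{aligned}(x^{\circ\top}A)_j&=0\quad(j\in J),& (x^{\circ\top}A)_j&\ge\Delta\quad(j\notin J),\\ (Ay^\circ)_i&=0\quad(i\in I),& (Ay^\circ)_i&\le-\Delta\quad(i\notin I).\end{aligned}$$
In particular, games with a unique equilibrium are separated. Put
$$\pi=\min_{i\in I}x_i^\circ,\qquad\alpha=\sum_{i\notin I}x_i,\qquad\beta=\sum_{j\notin J}y_j,$$
and define the *essential gap*
$$\mathrm{Gap}^\circ(x,y)=\max_{i\in I}(Ay)_i-\min_{j\in J}(x^\top A)_j .$$
Averaging with $x^\circ$ gives $\max_{i\in I}(Ay)_i\ge\Delta\beta$. With the symmetric bound,
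$$\Delta(\alpha+\beta)\le\mathrm{Gap}^\circ\le\mathrm{Gap}. \tag{2}$$

Let $Y^0$ be the set of strategies $y$ with $(Ay)_i\le0$ for all $i\in I$. These strategies have $\beta=0$, so $Y^0$ is the set of padded optimal column strategies of the core. Regularity means $Y^0=Y^*(A)$, together with the symmetric condition. Hoffman's error bound [10] gives $\mathrm{dist}(y,Y^0)\le C\max_{i\in I}(Ay)_i$ for all strategies $y$, with $C$ depending on $A$. Hence
$$\mathrm{Gap}\le C\,\mathrm{Gap}^\circ\qquad\text{if $A$ is regular.} \tag{3}$$

Suppose $y\in Y^0\setminus Y^*(A)$. Along the segment from $y^\circ$ to $y$, the best payoff of an inessential row changes sign. Where it vanishes, we have an optimal strategy with an inessential best response. So separated games are regular.

### 2.2 The noise

Draw in advance the table $\xi=(\xi_{b,r})$, where $\xi_{b,r}$ is the noise of the $r$-th observation of $b$. Put $Z_{b,N}=N^{-1/2}\sum_{r\le N}\xi_{b,r}$. Let $\mathbb P_t$ and $\mathbb E_t$ condition on all of $\xi$ and on the rounds before $t$. Dropping the index $t$,
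$$B=A+E,\qquad E_b=s_b(Z_b+G_b),\qquad s_b=N_b^{-1/2},\qquad Z_b=Z_{b,N_b}.$$
Under $\mathbb P_t$ the $G_b$ are independent standard normals. Let $\mu=\bigotimes_b\mu_b$ be the law of $B$ under $\mathbb P_t$. Note that $\sum_bN_b\le T$.

Put $p_b=\mathbb P_t(a_t=b)=\mathbb E_t\,\partial_bv(B)$. An entry is observed at most once at each count. So for any $f\ge0$, possibly depending on $\xi$,
$$\mathbb E\Big[\sum_tp_bf(N_b)\,\Big|\,\xi\Big]\le\sum_{N\le T}f(N). \tag{4}$$

Let $\tau=4\sqrt{\log T}$. Let $\Omega$ be the event that $|Z_{b,N}|\le\tau$ for all $b$ and all $N\le T$. Call a draw *typical* if all $|G_b|\le\tau$. On $\Omega$, typical draws satisfy $|E_b|\le2\tau s_b$. Moreover $\mathbb P(\Omega^c)\le2kT^{-7}$ and $\mathbb P_t(\text{atypical})\le2kT^{-8}$. These events therefore contribute $O(1)$ to any expected sum of bounded terms.

We use two maximal inequalities, valid for real $K>0$ and $z\ge0$:
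$$\mathbb P\Big(\sup_{N\ge K}\frac{|Z_{b,N}|}{\sqrt N}>z\Big)\le2e^{-Kz^2/2}, \tag{5}$$
$$\mathbb P\Big(\max_{K\le N\le2K}|Z_{b,N}|>z\Big)\le4(1+z^2)e^{-z^2/2}. \tag{6}$$
The first is Ville's inequality for the exponential martingale. The second is trivial for $z\le1$. For $z>1$, cover $[K,2K]$ by at most $1+z^2$ intervals whose endpoints have ratio $1+z^{-2}$. On each, Doob's inequality gives the bound $2e^{-z^2/(2+2z^{-2})}\le2e^{1/2-z^2/2}$.

For $0<h\le1$, let
$$\psi_h(z)=1/\bar\Phi(|z|+h)\le C(1+|z|)e^{z^2/2+h|z|}.$$
Define
$$\Lambda_K=\prod_b\Big(1+\sup_N\min\Big\{\frac NK,\frac KN\Big\}^{1/(4k)}\psi_1(Z_{b,N})\Big),\qquad \Lambda^*=\prod_b\max_{N\le T}\psi_{1/\tau}(Z_{b,N}).$$

**Lemma 4.** For each $\theta\in(0,1)$, $\sup_{K>0}\mathbb E\Lambda_K^\theta<\infty$. For $T\ge3$, $\mathbb E[\Lambda^*1_\Omega]\le(\log T)^C$.

*Proof.* By independence it suffices to treat one entry. By (6), the maximum of $\psi_1(Z_{b,N})^\theta$ over $2^rK\le N\le2^{r+1}K$ has uniformly bounded mean. The weights decay geometrically in $|r|$, so summing over $r\in\mathbb Z$ proves the first claim.

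For $|z|\le\tau$ we have $\psi_{1/\tau}(z)\le C\tau e^{z^2/2}$. If $V$ is the maximum in (6), then
$$\mathbb E[e^{V^2/2}1_{V\le\tau}]\le1+\int_0^\tau4z(1+z^2)\,dz=O(\tau^4).$$
Summing over $O(\log T)$ dyadic blocks proves the second claim. ∎

### 2.3 Sensitivity of the value

**Lemma 5.** Let $U$ be a set of entries with a total order $\prec$. Let $\nu=\bigotimes_b\nu_b$ be a product law with $\nu_b=\mu_b$ outside $U$. For $b\in U$, suppose that $\nu_b\le L_b\mu_b$, and that the distribution functions satisfy $|F_{\nu_b}-F_{\mu_b}|\le w_bF_{\mu_b}'$. Then
$$\Big|\int v\,d\nu-\int v\,d\mu\Big|\le\sum_{b\in U}p_bw_b\prod_{b'\prec b}L_{b'} .$$
One may always take $w_b=2s_bL_b$.

*Proof.* Replace $\mu_b$ by $\nu_b$ one entry at a time, in the given order. With the other entries fixed, integration by parts gives
$$\Big|\int v\,d(\nu_b-\mu_b)\Big|=\Big|\int\partial_bv\,(F_{\mu_b}-F_{\nu_b})\,du\Big|\le w_b\int\partial_bv\,d\mu_b .$$
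Now integrate over the other entries. Since $\partial_bv\ge0$, each earlier $\nu_{b'}$ may be bounded by $L_{b'}\mu_{b'}$. This gives the inequality.

For the last claim, use $|F_{\nu_b}-F_{\mu_b}|\le L_b\min\{F_{\mu_b},1-F_{\mu_b}\}$ and $\min\{\Phi,\bar\Phi\}\le2\phi$. ∎

Given $U$ and $h$, define $B^\uparrow\ge B$ as follows. Each entry $b\in U$ with $E_b<hs_b$ is redrawn independently from $\mu_b$ conditioned on $E_b\ge hs_b$. Thus $B_b^\uparrow$ has this conditional law for every $b\in U$. Define $B^\downarrow\le B$ in the same way from the condition $E_b\le-hs_b$. Let
$$g_h(U)=v(B^\uparrow)-v(B^\downarrow)\ge0 .$$
Expectations include this auxiliary randomness. Apply Lemma 5 twice, ordering $U$ by decreasing count:
$$\mathbb E_tg_h(U)\le4\sum_{b\in U}p_bs_b\prod_{b'\in U:\,N_{b'}\ge N_b}\psi_h(Z_{b'}). \tag{7}$$
This choice of order is what avoids logarithms in the next bound.

**Lemma 6.** Let $K>0$, and let $S\ge1$ be a function of $\xi$. With $U_t=\{b:N_b\le SK\}$,
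$$\mathbb E\Big[\sum_tg_1(U_t)\,\Big|\,\xi\Big]\le16k\,\Lambda_KS^{3/4}\sqrt K .$$

*Proof.* If $N_b\le N_{b'}\le SK$, then $\max\{N_{b'}/K,K/N_{b'}\}\le S^2K/N_b$. So the product in (7) is at most $\Lambda_K(S^2K/N_b)^{1/4}$. Now use (4) and $\sum_{N\le SK}N^{-3/4}\le4(SK)^{1/4}$. ∎

The next lemma relates payoffs to changes in the value.

**Lemma 7.** Let $B\le B'$, $r\in\mathbb R^n$, $\epsilon\ge0$ and $0<\lambda\le1$. Suppose that some row strategy $w$ satisfies $w^\top B'\ge r^\top-\epsilon$. Then every optimal column strategy $y$ of $M=B+\lambda\mathbf 1r^\top$ satisfies
$$r^\top y\le\epsilon+v(B)+\frac2\lambda\big(v(B')-v(B)\big).$$

*Proof.* Let $x$ be optimal in $M$. Then $x^\top B'\ge v(M)-\lambda r^\top$, so $(x+\lambda w)^\top B'\ge v(M)-\lambda\epsilon$. Also $v(B)\le\max_i(By)_i=v(M)-\lambda r^\top y$. Therefore
$$(1+\lambda)v(B')\ge v(B)+\lambda r^\top y-\lambda\epsilon.$$
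Rearrange and use $1+1/\lambda\le2/\lambda$. ∎

## 3. Proof of Theorem 1(a)

If $D\sqrt T\le1$, then $R_T\le DT\le\sqrt D\,T^{3/4}$. Otherwise put
$$\lambda=\frac1{D\sqrt T}<1,\qquad\epsilon_0=\sqrt D\,T^{-1/4}\ge T^{-1/2}.$$
Fix a row $i$, and let $\Gamma(M)=(Ay(M))_i-v(M)$. The gap is the maximum over $i$ of $\Gamma(B)$, plus the symmetric term for columns. So it suffices to prove $\mathbb E\sum_t\Gamma(B_t)_+\le C\epsilon_0T$.

Let $r^\top$ be row $i$ of $A$, and let $H=\lambda\mathbf 1r^\top$. Then $\|H\|\le T^{-1/2}$. For $u\ge1$, put
$$\epsilon=u\epsilon_0,\qquad K=\sqrt u/\epsilon^2,\qquad U_t=\{b:N_b\le K\}.$$
Let $\mathcal B_t$ be the set of matrices $M$ with $\Gamma(M)>4\epsilon$ and $M_b\ge A_b-\epsilon$ for all $b\notin U_t$. By (5) and the Gaussian tail of $G_b$,
$$\mathbb P(\Gamma(B_t)>4\epsilon)\le\mathbb P(B_t\in\mathcal B_t)+3ke^{-\sqrt u/8}. \tag{8}$$

Suppose $B+H\in\mathcal B_t$, and form $B^\uparrow$ with the set $U_t$ and $h=1$. Row $i$ of $B^\uparrow$ is at least $r^\top-2\epsilon$, and $v(B)\le v(B+H)+\epsilon$. Lemma 7 with $w=e_i$ gives
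$$4\epsilon<\Gamma(B+H)\le3\epsilon+2g_1(U_t)/\lambda .$$
Thus $g_1(U_t)>\lambda\epsilon/2$. Write $q_t=\mathbb P_t(B+H\in\mathcal B_t)$. Lemma 6 with $S=1$ yields
$$\mathbb E\Big[\sum_tq_t\,\Big|\,\xi\Big]\le\frac{32k\Lambda_K\sqrt K}{\lambda\epsilon}=32k\Lambda_KTu^{-7/4}.$$

Next we undo the shift. Let $\mu'$ be the conditional law of $B+H$. Since $\sum_bN_bH_b^2\le1$,
$$\int\Big(\frac{d\mu}{d\mu'}\Big)^4d\mu'=\exp\Big(6\sum_bN_bH_b^2\Big)\le e^6 .$$
Hölder's inequality gives $\mathbb P_t(B\in\mathcal B_t)\le e^{3/2}q_t^{3/4}$. By Jensen's inequality given $\xi$, and then Lemma 4,
$$\sum_t\mathbb P(B_t\in\mathcal B_t)\le CTu^{-21/16}\,\mathbb E\Lambda_K^{3/4}\le CTu^{-21/16}.$$
Combining this with (8),
$$\mathbb E\sum_t\Gamma(B_t)_+\le4\epsilon_0T\Big(1+\int_1^\infty\big(Cu^{-21/16}+3ke^{-\sqrt u/8}\big)\,du\Big)\le C\epsilon_0T.\qquad∎$$

## 4. Proof of Theorem 1(b)

The idea is that row 2 is observed only about $\sqrt T$ times, although it determines $y$ in a constant fraction of the rounds.

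Here $X^*(A)=\{e_1\}$ and $Y^*(A)=\{y:1/4\le y_1\le3/4\}$. Also $(Ay)_2+(Ay)_3=-2$ for all $y$. Equilibria are upper semicontinuous in the matrix. So there is $\rho\in(0,1/2)$ such that $\|E\|\le\rho$ implies $x_1\ge1/2$, $\min_jy_j\ge1/5$ and $x_2x_3=0$.

Put $d=E_{12}-E_{11}$. When $\|E\|\le\rho$, both columns are played, so
$$x_1d=x_2(B_{21}-B_{22})-x_3(B_{32}-B_{31}).$$
Both differences on the right lie in $[3,5]$. Hence
$$d_+/10\le x_2\le d_+/3\qquad\text{if }\|E\|\le\rho, \tag{9}$$
and the same holds for $x_3$ with $-d$ in place of $d$.

We use Lévy's extension of the Borel–Cantelli lemma. For adapted events, almost surely, the number that occur diverges exactly when the sum of their conditional probabilities does, and in that case the ratio of the two tends to 1.

**Step 1: all errors vanish.** Consider the event that $|E_b|\le\rho s_b$ for all $b$, $E_{11}\le0$, and $E_{12}\ge\rho s_{12}/2$. By the law of the iterated logarithm, its conditional probability is almost surely at least $t^{-o(1)}$. On this event, $x_2\ge\rho/(20\sqrt t)$. The mirror-image event does the same for row 3.

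So $p_b\ge t^{-1/2-o(1)}$ for all six entries, and almost surely $N_b\ge t^{1/3}$ eventually. Consequently $\|E\|\to0$ and $\mathbb P_t(\|E\|>\rho)\to0$ almost surely.

**Step 2: row 2 is rarely observed.** Apply Lévy's lemma conditioning also on $B_t$. Almost surely, for large $t$,
$$N_{1j}\ge t/11,\qquad N_{2j}\le2\sum_{t'<t}x_{t',2}.$$
By (9), eventually
$$x_{t,2}\le\sum_{j=1}^2\Big(\sup_{N\ge t/11}\frac{|Z_{1j,N}|}{\sqrt N}+|G_{1j}|\sqrt{11/t}\Big).$$
By (5), the right side has mean at most $C/\sqrt t$. So the counts of row 2 at time $T$, divided by $\sqrt T$, are bounded in probability.

**Step 3: the gap.** By Step 2 and (6), there is a constant $L$ such that the following holds with probability at least $3/4$. For all $t\in[T/4,T]$ and $j=1,2$,
$$N_{1j}\ge T/44,\qquad|Z_{1j}|\le L,\qquad N_{2j}\le L\sqrt T.$$
Work on this event, and let $\eta=T^{-1/2}$. In these rounds, the event
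$$\mathcal W=\{E_{11}\in[0,\eta],\ E_{12}\in[2\eta,3\eta]\}$$
has conditional probability at least $c$. Discard a set of probability $o(1)$. Then Step 1 and (9) give $p_{2j}\ge c\eta$ in these rounds, and Lévy's lemma gives $N_{2j}\ge c\sqrt T$ for $t\ge T/2$.

The range $[c\sqrt T,L\sqrt T]$ is covered by boundedly many dyadic blocks. By (6), there is a constant $L'$ such that, with probability at least $1/2$, all the above holds and $|Z_{2j}|\le L'$ for $t\in[T/2,T]$.

In each such round, with conditional probability at least $c$, the event $\mathcal W$ occurs, $\|E\|\le\rho$, and $E_{2j}\le-s_{2j}$ for both $j$. Then $x_2>0$ and $v(B)\ge0$. Therefore
$$\mathrm{Gap}\ge(Ay)_2=v(B)-(Ey)_2\ge L^{-1/2}T^{-1/4}.$$
Summing over $t\in[T/2,T]$ completes the proof. ∎

## 5. The essential gap

By (3), the next result gives the upper bound in Theorem 2(b).

**Proposition 8.** For every game, $\mathbb E\sum_t\mathrm{Gap}^\circ(x_t,y_t)\le\sqrt T(\log T)^C$.

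*Proof.* Work on $\Omega$, take $h=1/\tau$, and fix a round. Put
$$Q_t=\tau^2\Lambda^*\sqrt T\sum_bp_bs_b^2 .$$
When $U$ is the set of all entries, $v(B)_+\le g_h(U)$. Since $s_b\ge T^{-1/2}$, (7) gives $\mathbb E_tv(B)_+\le4Q_t$.

List the entries of the essential rows as $b_1,b_2,\dots$, with $s_{b_1}\le s_{b_2}\le\cdots$. Let $j_l$ be the column of $b_l$, and put $u_l=\mathbb E_t[s_{b_l}y_{j_l}1_{\rm typical}]$. For typical draws,
$$\max_{i\in I}(Ay)_i\le v(B)+2\tau\sum_ls_{b_l}y_{j_l}. \tag{10}$$

Fix $l$, let $U=\{b_l,b_{l+1},\dots\}$, and set
$$r=\frac\pi\tau s_{b_l}e_{j_l}-3\tau\sum_{l'<l}s_{b_{l'}}e_{j_{l'}},\qquad\lambda=\frac1{3k\tau^2s_{b_l}\sqrt T}\le1,\qquad H=\lambda\mathbf 1r^\top .$$
Then $|H_b|\le1/(\tau\sqrt T)\le s_b/\tau$ for all $b$. This has two consequences.

First, on typical matrices the density of $B$ is at most $e^{2k}$ times the density of $B+H$.

Second, if $B+H$ is typical, then $|E_b|\le3\tau s_b$ for all $b$. Since $x^{\circ\top}A\ge0$, it follows that $x^{\circ\top}B^\uparrow\ge r^\top$.

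Lemma 7 with $w=x^\circ$ and $\epsilon=0$ therefore gives
$$\frac\pi\tau u_l-3\tau\sum_{l'<l}u_{l'}\le\mathbb E_t[(r^\top y)_+1_{\rm typical}]\le e^{2k}\,\mathbb E_t\Big[v(B)_++\frac2\lambda g_h(U)\Big]\le CQ_t .$$
The last step uses (7) and the inequality $s_{b_l}\le s_b$ for $b\in U$.

Induction on $l$ gives $\sum_lu_l\le C\tau^{2k}Q_t$. By (4) and Lemma 4, $\mathbb E[1_\Omega\sum_tQ_t]\le\sqrt T(\log T)^C$. Now sum (10) over $t$, and treat the columns by symmetry. ∎

## 6. Separated games

Assume that $A$ is separated. By compactness, every sufficiently small $\rho\in(0,1]$ satisfies
$$\max_i(Ay)_i\le3\rho\quad\Longrightarrow\quad(Ay)_i\le-4\rho\ \text{ for all }i\notin I, \tag{11}$$
and the symmetric condition. Fix such a $\rho$, and define
$$\zeta_b=\sup_N\big(|Z_{b,N}|-\rho\sqrt N/2\big)_+,\qquad\Theta=\prod_b(1+\zeta_b)e^{\zeta_b^2/2}.$$
A union bound over $N$ gives $\mathbb P(\zeta_b>z)\le Ce^{-z^2/2-\rho z/2}$. By independence,
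$$\mathbb E[\Theta(1+\log\Theta)]<\infty. \tag{12}$$

Let $K_0=(2\tau/\rho)^2$ and $V=\{b:N_b\le K_0\}$. On $\Omega$, typical draws have $|E_b|\le\rho$ outside $V$.

### 6.1 Inessential actions are rarely played

**Lemma 9.** On $\Omega$,
$$\mathbb E\Big[\sum_t1_{|v(B_t)|>2\rho}\,\Big|\,\xi\Big]\le C\Theta\log\log T, \tag{13}$$
$$\mathbb E\Big[\sum_t(\alpha_t+\beta_t)\,\Big|\,\xi\Big]\le C\Theta\log T\,\log\log T. \tag{14}$$

*Proof.* For $b\in V$, put $q_b=-Z_b-\rho\sqrt{N_b}$. Then $E_b\ge-\rho$ is equivalent to $G_b\ge q_b$, and $q_b\le\zeta_b-\rho\sqrt{N_b}/2$.

Let $G_b'=G_b+\tau^{-1}1_{|G_b|\le\tau}$. Let $G''_b=G_b$ if $G_b\ge q_b$; otherwise let $G_b''$ be an independent standard normal conditioned to be at least $q_b$. Form $B^+\ge B$ by replacing $G_b$ with $\max\{G_b',G_b''\}$ for $b\in V$. Define $B^-\le B$ symmetrically, and let $g=v(B^+)-v(B^-)$.

We apply Lemma 5 to the law of $B^+$. If $|z|\le\tau$ and $|z-z'|\le1/\tau$, then $\phi(z)\le5\phi(z')$. So we may take $L_b=6+1/\bar\Phi(\zeta_b)$. Moreover,
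$$\mathbb P_t(G_b\le z<G_b')\le\frac5\tau\phi(z),\qquad\mathbb P_t(G_b\le z<G_b'')\le\frac{\Phi(q_b)}{\phi(q_b)}\phi(z).$$
Indeed, the second probability equals $\Phi(z)$ for $z\le q_b$, and $\Phi(q_b)\bar\Phi(z)/\bar\Phi(q_b)$ for $z>q_b$. Its ratio to $\phi(z)$ is therefore largest at $q_b$. So we may take
$$w_b=s_b\Big(\frac5\tau+\frac\Phi\phi\big(\zeta_b-\rho\sqrt{N_b}/2\big)\Big).$$
The ratio $\Phi/\phi$ here is always at most $1/\phi(\zeta_b)$. Once $\sqrt{N_b}>4\zeta_b/\rho$, it is at most $4/(\rho\sqrt{N_b})$. Hence the sum of $w_b$ over the counts $N_b\le K_0$ is at most
$$C(1+\zeta_b)e^{\zeta_b^2/2}+C\log K_0.$$
The same bounds hold for $B^-$. Lemma 5 and (4) now give
$$\mathbb E\Big[\sum_tg\,\Big|\,\xi\Big]\le C\Theta\log\log T. \tag{15}$$

Consider a typical draw. Then $B^+\ge A-\rho$ and $B^-\le A+\rho$, so $v(B^+)\ge-\rho$ and $v(B^-)\le\rho$. Thus $|v(B)|\le\rho+g$, and (13) follows from (15).

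For (14) it suffices, by symmetry, to show $\alpha\le2\tau^2g/\rho$. This is trivial if $g>\rho$. Otherwise $v(B^+)\le2\rho$. Let $y^+$ be optimal in $B^+$. Then $\max_i(Ay^+)_i\le3\rho$, so (11) applies to $y^+$. Put
$$d_i=v(B^+)-(By^+)_i,\qquad u_i=\sum_{j:(i,j)\in V}s_{ij}y_j^+ .$$
Since $B_b^+\ge B_b+s_b/\tau$ on $V$, we have $d_i\ge u_i/\tau\ge0$ for every $i$. For $i\notin I$, (11) gives $(By^+)_i\le-3\rho+2\tau u_i$. Hence $d_i\ge2\rho-2\tau^2d_i$, and so $d_i\ge\rho/(2\tau^2)$. Finally,
$$\frac{\alpha\rho}{2\tau^2}\le\sum_ix_id_i=v(B^+)-x^\top By^+\le v(B^+)-v(B)\le g.\qquad∎$$

### 6.2 Proof of Theorem 3

Since $(x,y)$ is an equilibrium of $B$,
$$\mathrm{Gap}^\circ\le2\max_{a\in I\times J}|E_a|+\|E\|(\alpha+\beta).$$
On $\Omega$, typical draws have $\|E\|\le2\tau$. By (3), (12) and (14), it remains to show $\mathbb E\sum_t|E_a|=O(\sqrt T)$ for each core entry $a$.

By symmetry, assume that every $y\in Y^*(A)$ has support $J$. Then (1) and monotonicity give $c_0>0$ with $v(A+\epsilon e_a)\ge c_0\epsilon$ for $0\le\epsilon\le1$.

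Fix $K\ge1$ and put $\epsilon=K^{-1/2}$. Since $1+|z|\le C\psi_1(z)^{1/20}$,
$$\mathbb E_t|E_b|\le C\Lambda_K^{1/20}\,\epsilon\,(K/N_b)^{1/4}\qquad\text{if }N_b\ge K/2. \tag{16}$$
Let $S=C_1\Lambda_K^{1/5}$, $U=\{b:N_b\le SK\}$ and $\delta=\sum_{b\notin U}|E_b|$. For a large enough constant $C_1\ge1$, (16) gives $\mathbb E_t\delta\le c_0\epsilon/4$.

If $N_a\le K$, then with $h=1$ we have $B^\uparrow\ge A+\epsilon e_a-\delta$ and $B^\downarrow\le A+\delta$. So $\mathbb E_tg_1(U)\ge c_0\epsilon/2$ in such rounds. Lemma 6 gives
$$\mathbb E\big[\#\{t:N_a\le K\}\mid\xi\big]\le\min\{T,\ C\Lambda_K^{23/20}K\}\le CT^{1/3}K^{2/3}\Lambda_K^{23/30}.$$
By (16) and Lemma 4, the rounds with $K/2<N_a\le K$ contribute at most
$$CT^{1/3}K^{1/6}\,\mathbb E\Lambda_K^{49/60}\le CT^{1/3}K^{1/6}$$
to $\mathbb E\sum_t|E_a|$. Summing over powers of two $K\le2T$ gives $O(\sqrt T)$. ∎

### 6.3 Proof of Theorem 2(a)

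Let $A$ be strict. Its core is zero and it is regular, so every essential pure action is optimal. After decreasing $\Delta$, separation gives $A\le-\Delta$ on $I^c\times J$ and $A\ge\Delta$ on $I\times J^c$. In particular, $\mathrm{Gap}\le D(\alpha+\beta)$. Choose the $\rho$ of this section smaller than $\Delta^2/(120D)$.

**Upper bound.** Work on $\Omega$. Rounds with $|v(B)|>2\rho$ are counted by (13). The other typical rounds fall into two cases.

*Case 1: $\min\{\alpha,\beta\}\le1/2$.* Put $\omega=\alpha(1-\beta)+\beta(1-\alpha)$. Then $|\alpha-\beta|\le\omega$ and $\alpha+\beta\le3\omega$. Every played action has payoff $v(B)$ in $B$ against the opponent's strategy. Therefore
$$(\beta-\alpha)v(B)=\sum_{I\times J^c}x_iy_jB_{ij}-\sum_{I^c\times J}x_iy_jB_{ij}\ge(\Delta-\rho)\omega-2\tau\sum_{(i,j)\in V}x_iy_js_{ij}.$$
The left side is at most $2\rho\omega$. Hence $\alpha+\beta\le C\tau\sum_Vx_iy_js_{ij}$. By (4), these rounds contribute at most $C\tau\sqrt{K_0}=O(\log T)$.

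*Case 2: $\alpha,\beta>1/2$.* Let $\mathcal E(z)$ be the set of matrices $M$ for which some strategy $x'$, with mass at least $1/2$ outside $I$, has $(x'^\top M)_j\ge z$ for all $j\in J$. This set is increasing in $M$. Its counterpart $\mathcal E'(z)$ for the column player is decreasing.

Harris' inequality [11] states that increasing events are positively correlated under a product measure. In Case 2, $B$ lies in both $\mathcal E(-2\rho)$ and $\mathcal E'(-2\rho)$. So
$$\mathbb P_t(\text{Case 2})\le\mu(\mathcal E(-2\rho))\,\mu(\mathcal E'(-2\rho)). \tag{17}$$

Let $B^*=\frac54B-\frac14\min\{\hat A,A+\rho\}$, with the minimum taken entrywise. If $B\in\mathcal E(-2\rho)$, then $B^*\in\mathcal E(\Delta/10)$, because
$$-\tfrac52\rho+\tfrac14(\Delta/2-\rho)\ge\Delta/10 .$$
In the coordinates $G_b$, the law $\mu^*$ of $B^*$ has independent marginals $\mathcal N(\theta_b,25/16)$ with $0\le\theta_b\le\zeta_b/4$. A Gaussian integral gives
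$$\int\Big(\frac{d\mu^*}{d\mu}\Big)^2d\mu=\prod_b\frac{16}{5\sqrt7}\,e^{16\theta_b^2/7}\le C\Theta .$$
By Cauchy–Schwarz, $\mu(\mathcal E(-2\rho))^2\le C\Theta\,\mu(\mathcal E(\Delta/10))$.

Suppose that $B\in\mathcal E(\Delta/10)$ with witness $x'$, and that $B\ge A-\rho$. Play $x'$ with probability $\Delta/(4D)$ and $x^\circ$ otherwise. This earns at least $\Delta^2/(40D)-\rho$ against columns in $J$, and at least $\Delta/2-\rho$ against the others. So $v(B)>2\rho$.

The event $B\ge A-\rho$ is increasing and has probability at least $\prod_b\bar\Phi(\zeta_b)\ge c/\Theta$. A second use of Harris' inequality gives
$$\mu(\mathcal E(-2\rho))^2\le C\Theta^2\,\mathbb P_t(|v(B)|>2\rho).$$
The same bound holds for $\mathcal E'$. By (17) and (13), Case 2 contributes at most $C\Theta^3\log\log T$.

Altogether, on $\Omega$,
$$\mathbb E\Big[\sum_t(\alpha_t+\beta_t)\,\Big|\,\xi\Big]\le C\log T+C\Theta^3\log\log T.$$
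If $\Theta\le(\log T)^{1/4}$, this is $O(\log T)$. Otherwise $\log\log T\le4\log\Theta$, and (14) gives the bound $C\Theta\log\Theta\,\log T$. By (12), $\mathbb ER_T=O(\log T)$.

**Lower bound.** Since $A$ is nonconstant, it has an inessential action, say row $l$. By the strong law there is $L$ such that, with probability at least $3/4$, the empirical means at all counts lie in $[-L,L]$.

On this event, suppose that all counts in row $l$ are at most $\delta\log T$. Then row $l$ of $B$ lies above $L$, and all other entries lie below $L$, with conditional probability at least
$$2^{-k}\,\bar\Phi\big(2L\sqrt{\delta\log T}\big)^n\ge T^{-1/2},$$
provided that $\delta>0$ is small. Such a draw forces $x=e_l$.

So either some count in row $l$ exceeds $\delta\log T$ by time $T$ with probability at least $1/4$, or $\mathbb E\sum_tx_{t,l}\ge\sqrt T/3$. In both cases $\mathbb E\sum_t\alpha_t\ge c\log T$. Apply (2). ∎

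## 7. Lower bounds in Theorem 2(b) and (c)

The upper bounds follow from Proposition 8 with (3), and from Theorem 1(a).

Put $\eta=T^{-1/2}$, so that $\eta\le s_b$. Let $\Omega_0$ be the event that $|Z_{b,N}|\le3\sqrt{\log\log T}$ for all $b$ and $N\le T$. By (6), $\mathbb P(\Omega_0)\to1$. On $\Omega_0$ we have $\psi_1(Z_b)\le(\log T)^C$. Bounding the Gaussian density from below also gives the following window estimate.

**(W)** For every $C_1$ there is $C_2$ such that, on $\Omega_0$, each subinterval of $[-C_1s_b,C_1s_b]$ of length at least $s_b(\log T)^{-C_1}$ contains $E_b$ with conditional probability at least $(\log T)^{-C_2}$.

**Lemma 10.** With probability tending to 1, every core entry has $N_b\ge T(\log T)^{-C}$ by time $T/2$.

*Proof.* For a core entry $a=(i,j)$, let $H^\pm=e_i\mathbf 1^\top-\mathbf 1e_j^\top\pm e_a$. Then $\|H^\pm\|\le1$. The function $x^\top H^\pm y=x_i-y_j\pm x_iy_j$ is nondecreasing in $x_i$ and nonincreasing in $y_j$. By (1),
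$$v(A+\eta H^+)-v(A+\eta H^-)=2\eta\Big(\max_{X^*(A)}x_i\Big)\Big(\max_{Y^*(A)}y_j\Big)+o(\eta)\ge3\delta\eta$$
for a fixed $\delta\in(0,1)$.

Suppose that $W$ is a set of entries with counts at least $T(\log T)^{-C_1}$, and that $a\notin W$. Put $U=W^c$ and $h=1$. Note that $H^+=H^-$ on $W$. By (W), with conditional probability at least $(\log T)^{-C}$, we have $|E_b-\eta H_b^\pm|\le\delta\eta$ for all $b\in W$. In that case
$$B^\uparrow\ge A+\eta H^+-\delta\eta,\qquad B^\downarrow\le A+\eta H^-+\delta\eta,$$
so $g_1(U)\ge\delta\eta$. By (7), on $\Omega_0$,
$$\sum_{b\notin W}p_bs_b\ge\eta(\log T)^{-C}, \tag{18}$$
where $C$ depends on $C_1$.

By (4), the martingale $\sum_t(1_{a_t=b}-p_b)s_b$ has second moment at most $1+\log T$. By Doob's inequality, with probability tending to 1, its partial sums stay in $[-\log T,\log T]$ for every $b$. Work on this event and on $\Omega_0$.

Start with $W=\emptyset$, and consider $k$ consecutive phases of $\lfloor T/(3k)\rfloor$ rounds each. Suppose that $W$ misses a core entry at the start of a phase. By (18), some $b\notin W$ has $\sum_t1_{a_t=b}\,s_b\ge\sqrt T(\log T)^{-C}$ over that phase. This sum is at most twice the square root of the count of $b$ at the end of the phase. So that count is at least $T(\log T)^{-C'}$. Add $b$ to $W$ and enlarge $C_1$ accordingly. After $k$ phases, $W$ contains the core. ∎

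By Proposition 8, (2) and Markov's inequality, with probability tending to 1 every entry outside the core has count at most $\sqrt T(\log T)^C$ at time $T$.

Fix $t\in[T/2,T]$. With probability at least $1/2$, the event $\Omega_0$ holds and the counts at time $t$ satisfy both this bound and that of Lemma 10. Condition on such a table and history. By (W) and independence, each event specified below has conditional probability at least $(\log T)^{-C}$. So it suffices to bound the gap from below on that event and sum over $t$.

**Case A: the game is not regular.** By symmetry, there are $y^1\in Y^0$ and an inessential row $r^\top$ of $A$ with $r^\top y^1=3\delta>0$. Consider the event
$$|E_{ij}+\eta r_j|\le\delta\eta\ \text{ on }I\times J,\qquad E\ge0\ \text{ on }I\times J^c,\qquad E_b\le-s_b\ \text{ on the inessential rows.}$$
For large $T$, every column $j$ satisfies $(x^{\circ\top}B)_j\ge-\eta r_j-\delta\eta$. Hence
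$$v(B)\ge x^{\circ\top}By\ge-\eta\,r^\top y-\delta\eta\ge-(D+\delta)\eta .$$
If $\alpha=0$, then $v(B)\le x^\top By^1\le-2\delta\eta$, and so $\mathrm{Gap}\ge r^\top y\ge\delta$. If $\alpha>0$, some $i\notin I$ has $(By)_i=v(B)$, and so
$$\mathrm{Gap}\ge(Ay)_i\ge\min_js_{ij}-(D+\delta)\eta\ge T^{-1/4}(\log T)^{-C}.$$
This proves Theorem 2(c).

**Case B: the core is not constant.** Choose a nonzero column $l$ of the core. Since $(x^{\circ\top}A)_l=0$, there is $i_0\in I$ with $A_{i_0l}>0$. Put $\delta=\pi A_{i_0l}/8$, and consider the event
$$|E_{ij}+\eta A_{il}|\le\delta\eta\ \text{ on }I\times J,\qquad E\ge0\ \text{ on }I\times J^c,\qquad E\le0\ \text{ on the inessential rows.}$$
The strategy $(1-\eta)y^\circ+\eta e_l$ shows that $v(B)\le\delta\eta$. Hence, for $i\in I$,
$$z_i:=(Ay)_i-\eta(1-\beta)A_{il}\le2\delta\eta.$$
Also $\sum_ix_i^\circ z_i=x^{\circ\top}Ay\ge\Delta\beta\ge0$. It follows that $\beta\le1/2$ and $z_{i_0}\ge-2\delta\eta/\pi$. Therefore $\mathrm{Gap}\ge(Ay)_{i_0}\ge\eta A_{i_0l}/4$.

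**Case C: the game is regular with constant core, but not separated.** All essential pure actions are optimal, so $A\ge0$ on the rows in $I$ and $A\le0$ on the columns in $J$. By symmetry, we may assume $A_{lj}=0$ for some $l\notin I$ and $j\in J$. Consider the event
$$E_b\le-s_b\ \text{ on }I\times\{j\},\qquad 0\le E_b\le s_b\ \text{ elsewhere.}$$
Then $(x^\top B)_j\le-(1-\alpha)\eta+(D+1)\alpha$, while $(x^\top B)_{j'}\ge-D\alpha$ for $j'\ne j$.

Suppose $\alpha\le\eta/(2D+3)$. Then $j$ is the unique best response to $x$, and its payoff is negative. So $y=e_j$ and $v(B)<0$, which contradicts $B_{lj}\ge0$. Hence $\alpha>\eta/(2D+3)$, and (2) gives $\mathrm{Gap}\ge c\eta$.

Cases B and C cover all regular games that are not strict. This proves Theorem 2(b) and completes the proof of Theorem 2. ∎
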